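\documentclass[reqno,12pt]{amsart}
\usepackage[body={17cm,21cm}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\U}{\mathcal U}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Sym}{\mathrm{Sym}}
\DeclareMathOperator{\lcm}{lcm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{The adelic closure of integral points on Markoff surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Colliot-Th\'el\`ene, Wei and Xu showed that integral points on $x^2+y^2+z^2-xyz=m$ never satisfy strong approximation away from a finite set of primes. We measure this failure. For almost all $m$, the adelic closure of the integral points has volume at most $\exp(-(c+o(1))\log\log|m|\log\log\log|m|)$, with an optimal constant $c\approx1.22$. It is thus a vanishing part of the Brauer-Manin set. The number of primes to be ignored before the closure has nearly full volume is $(1+o(1))\log\log|m|$. For every $m\ne4$, we also determine orbit closures outside an explicit finite set of primes.
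\end{abstract}

\maketitle

\section{Introduction}

Let $m$ be an integer and put $d=m-4$. Write $\U_m$ for the closed subscheme of $\mathbb A^3_\Z$ with equation
$$F(x,y,z):=x^2+y^2+z^2-xyz=m.$$
It is preserved by the group $\Gamma$ generated by the permutations of the coordinates, the changes of two signs, and the involution $(x,y,z)\mapsto(x,y,xy-z)$.

The following facts are known.

(1) There are $\Z_p$-points for all $p$ exactly when $m\not\equiv3\bmod4$ and $m\not\equiv\pm3\bmod9$. Such $m$ are called admissible. Ghosh and Sarnak \cite{GS} gave a reduction theory for $\U_m(\Z)/\Gamma$ and proved that $\U_m(\Z)\neq\emptyset$ for almost all admissible $m$. Mishra \cite{Mi} made this quantitative.

(2) The Brauer group was computed in \cite{LM} and \cite{CTWX}. For almost all $m$ it has order $8$ modulo constants.

(3) For admissible $m$ and any finite set $S$ of primes, $\U_m(\Z)$ is not dense in $\prod_{p\notin S}\U_m(\Z_p)$. This is the main theorem of Colliot-Th\'el\`ene, Wei and Xu \cite[Theorem 1.1]{CTWX}. Their obstruction is the finite orbit of $(\sqrt m,0,0)$.

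(4) Building on Bourgain, Gamburd and Sarnak \cite{BGS}, Chen \cite{Ch} and Kingsbury-Neuschotz \cite{KN} proved that for large $p\nmid d$ all but $O(1)$ points of $\U_m(\F_p)$ form one orbit; see also \cite{Ma,Ji}. Meiri and Puder \cite{MP} treated many squarefree moduli when $m=0$. Jang \cite{Ja} studied the passage from $\F_p$ to $\Z_p$ when $p^2\mid m$ or $d$ is a nonzero square modulo $p$.

The obstruction in (3) excludes a proportion $O(p^{-2})$ of the points modulo $p$. So these results leave it possible that the closure of $\U_m(\Z)$ is a large part of the Brauer-Manin set. They suggest three questions.

(A) How large is the closure?

(B) How many primes must one ignore to make it large?

(C) What is the closure of a given orbit?

\medskip

For admissible $m\ne0,4$, give $\U_m(\Z_p)$ the probability measure proportional to $|dx\,dy/(2z-xy)|_p$. Let $\Delta_S(m)$ be the volume, for the product measure, of the closure of $\U_m(\Z)$ in $\prod_{p\notin S}\U_m(\Z_p)$. Statement (3) says that $\Delta_S(m)<1$. With $\rho$ Dickman's function and $\gamma$ Euler's constant, set
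$$\Psi(u)=e^{-\gamma}\int_u^\infty\rho(t)\,dt,\qquad c(\alpha)=2\int_0^\infty\max(\Psi(u)^2-\alpha,0)\,du.$$
Then $c(0)\approx1.22$, and $c(\alpha)>0$ exactly when $\alpha<1$. Put $\mathcal L(m)=\log\log|m|\cdot\log\log\log|m|$. Our answer to (A) and (B) is the following (see Theorem \ref{formula}).

\begin{thm}\label{main}
There is an absolute constant $\delta>0$ such that the following hold as $|m|\to\infty$ in a set of admissible integers of relative density one.

(i) If $S$ is a fixed finite set of primes, or more generally if $\#S=o(\log\log|m|)$, then
$$\Delta_S(m)\le\exp\big(-(c(0)+o(1))\mathcal L(m)\big).$$

(ii) Equality holds in (i) whenever $S$ contains the prime factors of $d$ larger than $|m|^\delta$.

(iii) For every fixed $\alpha>0$,
$$\sup_{\#S\le\alpha\log\log|m|}\Delta_S(m)=\exp\big(-(c(\alpha)+o(1))\mathcal L(m)\big).$$
This supremum tends to $0$ if $\alpha<1$ and to $1$ if $\alpha>1$.
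\end{thm}

\begin{cor}\label{BM}
Fix a finite set $S$ of primes, possibly empty. For almost all admissible $m$, the closure of $\U_m(\Z)$ occupies a proportion at most $\exp(-(c(0)+o(1))\mathcal L(m))$ of the image of the Brauer-Manin set in $\prod_{p\notin S}\U_m(\Z_p)$. Equality holds for a positive proportion of the integers $m$.
\end{cor}

The cause is neither reciprocity nor the finite orbit in (3). Modulo a prime factor of $d$ the surface is Cayley's cubic, on which $\Gamma$ acts through $\GL_2(\Z/(p\pm1))$. The numbers $p\pm1$ share many factors, so the reductions at the various $p\mid d$ are strongly dependent. For (C), we show that outside an explicit set of primes there is no other dependence (see \S4; essential and exceptional points are defined in \S3).

\begin{thm}\label{closure}
There is an absolute constant $p_1$ with the following property. Let $m\neq4$ and $P\in\U_m(\Z)$. Let $\Sigma(P)$ be the set of primes $p$ such that $p\le p_1$, or $p^2\mid d$, or $P$ is exceptional modulo $p$. Assume that it is finite, and let $r$ be the product of the primes $p\mid d$ outside $\Sigma(P)$. Then $Q\in\U_m(\widehat\Z)$ lies in the closure of $\Gamma P$ if and only if

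(a) $Q$ is essential modulo every $p\notin\Sigma(P)$ with $p\nmid d$, and

(b) the image of $Q$ in $\U_m(\Z/r)\times\prod_{p\in\Sigma(P)}\U_m(\Z_p)$ lies in the closure of the image of $\Gamma P$.
\end{thm}

It follows that for every $m\neq0,4$ with Zariski dense integral points, the closure has positive volume, although its interior is empty (Corollary \ref{cantor}).

One would like Theorem \ref{main}(ii) with no condition on $S$. We do not prove this; see Remark \ref{gap}.

\medskip

Several ideas are borrowed. The orbits on Cayley's cubic modulo one prime were described by de Courcy-Ireland and Lee \cite{dCL}. The use of alternating groups to separate primes is due to Meiri and Puder, and $p$-adic flows on these surfaces are used by Jang. Proposition \ref{exist} is a weighted form of the variance method of \cite{GS,Mi}. The scale $\mathcal L(m)$ arises as it does for Carmichael's function \cite{EPS}.

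\bigskip

{\bf Notation} We write $\chi_p$ for the Legendre symbol, $v_p$ for the valuation, $\omega(n)$ for the number of prime factors, and $e(t)=e^{2\pi it}$. The letter $B$ is an absolute constant, not always the same. A disc is a fibre of $\U_m(\Z_p)\to\U_m(\F_p)$. Let $V\subset\Gamma$ be the group of sign changes, and put
$$\tau=\tau_x:(x,y,z)\mapsto(x,z,xz-y),\qquad\tau_y:(x,y,z)\mapsto(z,y,yz-x).$$
Thus $\tau$ acts on $(y,z)$ by $A_x=\left(\begin{smallmatrix}0&1\\-1&x\end{smallmatrix}\right)$. The classical action of $\mathrm{Out}(F_2)=\GL_2(\Z)$ on trace triples makes $\Gamma$ a quotient of $V\rtimes\GL_2(\Z)$, with $\tau_x,\tau_y$ the images of the two elementary matrices. Let $\Gamma(n)$ be the image of the principal congruence subgroup of level $n$ in $\SL_2(\Z)$. It is normal in $\Gamma$ for even $n$. The group $\Gamma$ preserves $dx\wedge dy/(2z-xy)$ up to sign.

\bigskip

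{\bf Structure of the paper}

Sections 2, 3 and 4 study one orbit: modulo divisors of $d$, at a single prime, and at all primes together. Section 5 finds, for almost all admissible $m$, an integral point whose orbit closure is as large as possible. Section 6 deduces Theorem \ref{main} and its corollary. An appendix, \S7, contains a lattice point count needed in \S5.

\section{Computation of orbits I, Cayley's cubic}

Let $\sigma_p$ be the density of the image of Haar measure under $F:\Z_p^3\to\Z_p$. Then $\sigma_p(m)$ is the total mass of $|dx\,dy/(2z-xy)|_p$. Over $\Z[1/2]$ the critical points of $F$ are the origin and the four points of $V(2,2,2)$, and they are nondegenerate. A nondegenerate ternary quadratic form has bounded density, so $\sigma_2$ is bounded. For odd $p$, the disc of a singular point has mass $O(1/p)$ and is empty unless $p^2\mid md$. Each of the $p^2+O(p)$ smooth points has a disc of mass $p^{-2}$. Hence, uniformly on $\Z_p$,
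\begin{equation}\label{sigma}\sigma_p=1+O(1/p).\end{equation}

Cayley's cubic $\U_4$ is the quotient of $\mathbb G_m^2$ by inversion, through
$$(\lambda,\mu)\mapsto(\lambda+\lambda^{-1},\ \mu+\mu^{-1},\ \lambda\mu+(\lambda\mu)^{-1}).$$
Here $\GL_2(\Z)$ acts monomially and $V$ acts by the signs of $\lambda,\mu$. Let $p\ge5$. Above a smooth $\F_p$-point, Frobenius sends $(\lambda,\mu)$ to $(\lambda,\mu)^\epsilon$ for a unique $\epsilon=\pm1$, and $\epsilon=\chi_p(x^2-4)$ if $x\ne\pm2$. So $\lambda,\mu$ lie in the cyclic group $T_p\subset\F_{p^2}^\times$ of order $n_p=p-\epsilon$. Let $j_p$ be the index of $\langle\lambda,\mu\rangle$ in $T_p$. There are $p^2-3$ smooth points. If $v_p(d)=1$, their discs cover $\U_m(\Z_p)$ and have equal volume.

\begin{prop}\label{cayley}
Let $P\in\U_m(\Z)$ and let $r$ be a product of distinct primes $p\geq5$ with $v_p(d)=1$. Let $\Delta(P,r)$ be the volume of the set of points of $\prod_{p\mid r}\U_m(\Z_p)$ congruent modulo $r$ to a point of $\Gamma P$. With $n_p,j_p$ attached to $P$, we have for every integer $W\ge1$
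$$4^{-\omega(r)-1}\Big(\frac{\lcm_{p\mid r}n_p}{\prod_{p\mid r}n_pj_p}\Big)^2\le\Delta(P,r)\le2^{\omega(r)+2}\,W^4\prod_{p\mid r}\gcd(n_p,W)^{-2}.$$
\end{prop}

\begin{proof}
Put $T=\prod_{p\mid r}T_p$ and lift $P$ to $(\lambda,\mu)\in T\times T$. A disc at $p$ has volume between $\frac12n_p^{-2}$ and $2n_p^{-2}$.

On pairs modulo $W$-th powers, $\GL_2(\Z)$ acts through $\GL_2(\Z/W)$. So the orbit of $(\lambda,\mu)$ lies in at most $4W^4$ cosets of a subgroup of index $\prod\gcd(n_p,W)^2$. This gives the upper bound.

The group $\langle\lambda,\mu\rangle$ has exponent $n'=\lcm(n_p/j_p)\ge\lcm(n_p)/\prod j_p$. A surjection onto $\Z/n'$ sends $(\lambda,\mu)$ to a primitive vector, whose $\SL_2(\Z)$-orbit has at least $n'^2/\zeta(2)$ elements. The map $T\times T\to\U_m(\Z/r)$ has fibres of size at most $2^{\omega(r)}$. The lower bound follows.
\end{proof}

\section{Computation of orbits II, one prime}

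Throughout this section $p>p_0$, where $p_0\ge10^{320}$ is a large absolute constant. A triple is \emph{axial} if two of its coordinates vanish. This property is $\Gamma$-invariant. For $p\nmid d$, a point of $\U_m(\F_p)$ is \emph{essential} if it is the trace triple of a generating pair of $\SL_2(\F_p)$. We call a point \emph{exceptional} if $p\nmid d$ and it is not essential, or if $p\mid d$ and it is axial. We use the theorem of \cite{Ch,KN} in the form given in \cite[Theorem 1.1 and Proposition 2.1]{Ji}.

\begin{thm}\label{trans}
Let $p>10^{320}$ and $p\nmid d$. The essential points form a single $\Gamma$-orbit. Axial points are not essential. The coordinates of any other nonessential point are all roots of $\Pi(t)=t(t^2-1)(t^2-2)(t^4-3t^2+1)$.
\end{thm}

If $x=\lambda+\lambda^{-1}\ne\pm2$, diagonalising $A_x$ shows that along a $\tau$-orbit
\begin{equation}\label{param}
y=y(t)=at+b/t,\quad t\in\langle\lambda\rangle,\qquad ab=u:=1-\frac d{x^2-4},
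\end{equation}
and $\tau$ multiplies $t$ by $\lambda$. Let $Y_p$ be the set of essential points modulo $V$. It has $p^2/4+O(p)$ elements.

\begin{lem}\label{alt}
Let $p\nmid d$, and let $\overline Y$ be a primitive quotient of the $\Gamma$-set $Y_p$ with more than one element. Then $\tau$ has cycles of lengths $(p-1)/2$ and $(p+1)/2$ on $\overline Y$, and the image of $\Gamma$ contains $\Alt(\overline Y)$. In particular $\#\overline Y\ge p$, and the fibres of $Y_p\to\overline Y$ have fewer than $p$ elements.
\end{lem}

\begin{proof}
The group $\langle\tau_x,\tau_y,V\rangle$ has index at most two in $\Gamma$, and together with the exchange of $y$ and $z$ it generates $\Gamma$. This exchange fixes an essential point, since the curve $y^2(2-x)=m-x^2$ has $p+O(\sqrt p)$ points. So $\langle\tau_x,\tau_y\rangle$ is transitive on $Y_p$.

For $x\neq\pm2$ let $n(x)$ be the order of $\lambda^2$. It divides $(p-\chi_p(x^2-4))/2$. A $\tau$-cycle in $Y_p$ above $\pm x$ has length dividing $n(x)$, with equality if $x\ne0$. Above $\pm2$ its length is $p$. Call the fibres of $Y_p\to\overline Y$ blocks. Since $(p-1)/2$, $(p+1)/2$ and $p$ are pairwise coprime, a block on which $\chi_p(x^2-4)$ is not constant is stable under $\tau_x$. The same holds for $y$ and $\tau_y$.

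Suppose $n(x)\ge p^{9/10}$ and $u\ne0,2$. We claim that a $\tau$-cycle above $\pm x$ maps injectively to $\overline Y$. If not, there is $\zeta\in\langle\lambda\rangle$, $\zeta\neq\pm1$, such that $t$ and $\zeta t$ give the same block for all $t$. The function $y(t)^2-4$ has the four simple zeros $(\pm1\pm\sqrt{1-u})/a$. As $u\ne2$, this set is not stable under $\zeta$. Weil's bound gives
$$\sum_{t\in\langle\lambda\rangle}\chi_p\big((y(t)^2-4)(y(\zeta t)^2-4)\big)\ll\sqrt p.$$
So at least a third of the points of the cycle lie in $\tau_y$-stable blocks. Only $O(p^{2/3})$ values of $y$ have $n(y)<p^{3/5}$. Hence some block contains a whole $\tau_y$-cycle with $n(y)\ge p^{3/5}$ and $y^2\ne m,4$. By Weil's bound again, $\chi_p(x^2-4)$ is not constant on that cycle. The block is then stable under both $\tau_x$ and $\tau_y$, which is absurd. This proves the claim. Taking for $\lambda$ generators of the two tori gives the two cycles.

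The element $\tau^{p(p^2-1)/8}$ is therefore nontrivial on $\overline Y$. It moves a point of $Y_p$ only if $\lambda$ is a nonsquare in the torus of order divisible by $4$. So it moves a proportion at most $1/4+O(1/p)$ of $Y_p$, hence of $\overline Y$. We now apply \cite[Theorem 2]{LS}: a primitive group with a nontrivial element moving less than a third of the points lies between $\Alt(a)^s$ and $\Sym(a)\wr\Sym(s)$, with $a\geq5$, acting on $s$-tuples of $k$-subsets of $\{1,\dots,a\}$. We may take $k\le a/2$. View such a tuple as a subset of an array with $s$ columns of length $a$.

The elements $g_\pm=\tau^{p(p\pm1)/2}$ are nontrivial on $\overline Y$, and every point is fixed by one of them. Let $\xi_\pm$ be any cells moved by $g_\pm$. Then no tuple separates both of the pairs $\{\xi_\pm,g_\pm\xi_\pm\}$. Such a tuple exists if $k\geq2$, and also if the two pairs do not lie in a single column. So $k=1$, and $g_+,g_-$ are supported in the same column.

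Suppose $s\geq2$. Then $a,s<p$, so $\tau$ acts as a power of $\tau^p=g_+g_-^{-1}$. Thus $\tau_x$, and its conjugate $\tau_y$, are each supported in one column. Transitivity forces $s=2$ and forces $\tau$ to be an $a$-cycle on its column. All its cycles on $\overline Y$ then have the same length, a contradiction. So $s=1$.
\end{proof}

The disc of a smooth point $Q_0$ is identified with $\Z_p^2$ by writing two \'etale coordinates as those of $Q_0$ plus $p\mathbf u$. An element $g\in\Gamma$ preserving it acts by a power series in $\mathbf u$ whose terms of degree $j\geq 1$ are divisible by $p^{j-1}$. So it acts on the disc modulo $p^2$ by an affine map $\pi(g)$ of $\F_p^2$.

\begin{lem}\label{lift}
Let $N\subset\Gamma$ be a subgroup preserving the disc of a smooth point. If $\pi(N)$ contains all translations, then $N$ is transitive on that disc modulo every power of $p$.
\end{lem}

\begin{proof}
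If $\pi(g)$ is translation by $\mathbf b$, then $g(\mathbf u)\equiv\mathbf u+\mathbf b+pq(\mathbf u)\bmod p^2$ with $\deg q\le2$. Since $\sum_{j\bmod p}q(\mathbf u+j\mathbf b)\equiv0\bmod p$, we get $g^p(\mathbf u)\equiv\mathbf u+p\mathbf b\bmod p^2$. By induction $g^{p^i}(\mathbf u)\equiv\mathbf u+p^i\mathbf b\bmod p^{i+1}$. One can thus correct the digits of $\mathbf u$ one at a time.
\end{proof}

\begin{lem}\label{affine}
Suppose that $v_p(d)=1$ or $\chi_p(d)=-1$, and that $P\in\U_m(\Z)$ is not exceptional modulo $p$. The normal closure $H$ of $\tau^{p^2-1}$ in $\Gamma$ preserves every disc, and on the disc of $P$ we have $\pi(H)=\mathcal A:=\F_p^2\rtimes\SL_2(\F_p)$.
\end{lem}

\begin{proof}
The first assertion follows from \S2 if $p\mid d$. If $\chi_p(d)=-1$, it holds because no point has $x\equiv\pm2$. As $H$ preserves the $2$-form, $\pi(H)\subset\mathcal A$. By normality we may replace $P$ by any point of its orbit.

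We choose it so that, modulo $p$, no coordinate is $\pm2$ and $2z\ne xy$. For $p\nmid d$ this is possible by Theorem \ref{trans}. For $p\mid d$, Euclid's algorithm brings $(\lambda,\mu)$ to the form $(\theta,\theta)$. The point is neither singular nor axial, so $\theta^4\ne1$, which suffices.

Call $x\in\Z/p^2$ \emph{special} if $x=\lambda+\lambda^{-1}$ with $\lambda$ a Teichm\"uller representative of an element of $\F_{p^2}^\times$. For $x\not\equiv\pm2\bmod p$ we have
\begin{equation}\label{shear}
A_x^{p^2-1}\equiv1+\frac{\lambda^{p^2-1}-1}{\lambda-\lambda^{-1}}(2A_x-x)\pmod{p^2},
\end{equation}
and $2A_x-x$ is invertible. Use $x,y$ as coordinates on the disc. By \eqref{shear}, $\tau_x^{p^2-1}$ and $\tau_y^{p^2-1}$ act as nontrivial transvections, whose axes are the lines where $x$, respectively $y$, is special. They generate the stabiliser of a point, a maximal subgroup of $\mathcal A$.

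Assume $\pi(H)\neq\mathcal A$. Then $H$ fixes a point modulo $p^2$, and hence its whole $\Gamma$-orbit $O$. By \eqref{shear}, every coordinate $\not\equiv\pm2\bmod p$ of a point of $O$ is special.

$\bullet$ Case $v_p(d)=1$. The special lift of the point $(\theta,\theta)$ satisfies $F\equiv4\bmod p^2$, a contradiction.

$\bullet$ Case $\chi_p(d)=-1$. Take a point of $O$ for which $\lambda$ is a primitive root modulo $p$ and $u\not\equiv0$. Let $C$ be the polynomial with $C(\mu+\mu^{-1})=\mu^p+\mu^{-p}$. Then $C(y)=y$ for special $y$. Also $C'(y)/p\equiv(y^2-4)^k\bmod p$ with $k=(p-1)/2$, so $C(y)\bmod p^2$ depends only on $y\bmod p$. By \eqref{param}, on the $(p-1)$-th roots of unity the function
$$C(t+u/t)=\sum_{j=1,3,\dots,p}c_j(t^j+u^jt^{-j})$$
is congruent modulo $p^2$ to a linear combination of $t$ and $t^{-1}$. Therefore
\begin{equation}\label{fourier}
c_j+u^{p-1-j}c_{p-1-j}\equiv0\pmod{p^2}\qquad(j=3,5,\dots,p-4).
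\end{equation}
Put $\xi=2/u-1$ and $g_i=L_i(\xi)-L_{i-1}(\xi)$, where $\sum L_i(\xi)s^i=(1-2\xi s+s^2)^{-1/2}$ defines the Legendre polynomials. With $s=u/t^2$ we have
$$\frac tp\frac d{dt}C(t+u/t)\equiv t^p(1-s)(1-2\xi s+s^2)^k\pmod p.$$
Hence $c_{p-2i}/p\equiv-u^if_i/2$ for $1\le i\le k$, where $f_i=g_i/i$. So \eqref{fourier} reads $f_i=-u^kf_{k+1-i}$ in $\F_p$ for $2\le i\le k-1$. The usual recurrence for the $L_i$ gives
$$(i+1)(2i-1)g_{i+1}=((4i^2-1)\xi+1)g_i-(i-1)(2i+1)g_{i-1}.$$
Taking $i=k-2\equiv-5/2$, we obtain
$$27f_2-5(24\xi+1)f_3+98f_4=0.$$
The left side is a fixed quartic in $\xi$ with leading coefficient $115/16$. As $\lambda$ runs through the primitive roots, $\xi$ takes more than four values. This is a contradiction.
\end{proof}

\section{Computation of orbits III, all primes}

\begin{proof}[Proof of Theorem \ref{closure}]
Take $p_1=p_0^3$. The conditions are clearly necessary. Fix $k\ge2$. For a prime $q$, let $G_q$ be the permutation group induced by $\Gamma$ on $\Gamma P$ modulo $q^k$, and let $K_q=\ker(\Gamma\to G_q)$. Put $n=2\prod_{q\mid d}q(q^2-1)$.

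We first describe $G_q$. An element which fixes every point of the orbit modulo $q$, with unipotent derivative on $\F_q^3$, has $q$-power order in $G_q$. At a smooth point all derivatives preserve $dF$, so modulo a normal $q$-group they form a subgroup of $\GL_2(\F_q)$. At the origin they are signed permutations. There are four types of primes.

(1) If $q\le p_0$, the prime factors of $\#G_q$ are at most $q^3\le p_1$.

(2) If $q>p_0$ and $q\mid d$, the image of $\Gamma(n)$ in $G_q$ is a $q$-group. Indeed, by \S2, $\Gamma(n)$ fixes each $\F_q$-point of $\U_4$ and acts trivially on its Zariski tangent space.

(3) If $q>p_0$, $q\nmid d$ and $P$ is exceptional, the orbit modulo $q$ has at most $9^3$ points. By Dickson's classification, a nonabelian composition factor of $G_q$ is $\PSL_2(\F_q)$ or a section of $\Sym(9^3)$.

(4) If $q>p_0$, $q\nmid d$ and $P$ is essential, choose a quotient $\overline Y_q$ as in Lemma \ref{alt}. The order of the kernel of $G_q\to\Sym(\overline Y_q)$ has no prime factor larger than $q$.

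Let $p\notin\Sigma(P)$. Let $N_p$ be the intersection of $\Gamma(n)$ with the $K_q$ for $q<p$ and for $q\in\Sigma(P)$. Those $q$ which are of type (4) are smaller than $p$. We prove two claims.

\medskip
\emph{Claim 1. If $p\nmid d$, then $N_p$ is transitive on the essential points modulo $p$.}

If $N_p$ is not transitive on $Y_p$, it acts trivially on a quotient $\overline Y$ as in Lemma \ref{alt}. A normal subgroup of $\Gamma$ acts on $\overline Y$ either trivially or through a group containing $\Alt(\overline Y)$. Taking commutators, we see that $\Gamma(n)$ or one of the $K_q$ acts trivially. Comparison of composition factors shows that it is some $K_q$ with $q$ of type (4). The kernel in (4) has order prime to $p$, so it acts trivially too. Hence $\overline Y\simeq\overline Y_q$ as $\Gamma$-sets. But the cycles of $\tau$ on $\overline Y_q$ have length $q$ or at most $(q+1)/2$, so the lengths $(p\pm1)/2$ cannot both occur.

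Thus $V$ is transitive on the set $\Omega$ of $N_p$-orbits of essential points. The kernel of this action is normal in $\Gamma$, so $\#\Omega$ is $1$ or $4$. Suppose it is $4$. Then $\tau^2$, which commutes with $V$, acts on $\Omega$ as an element of $V$. A point with $\lambda$ of odd order shows that this element is trivial. But if the order of $\lambda$ is divisible by $4$, a power of $\tau^2$ sends $(x,y,z)$ to $(x,-y,-z)$. This contradiction proves the claim.

\medskip
\emph{Claim 2. On each disc at $p$ meeting $\Gamma P$, the stabiliser in $N_p$ is transitive modulo $p^k$.}

By normality and Lemma \ref{lift}, it suffices to produce all translations on one disc.

$\bullet$ Case $\chi_p(d)=1$. Use the disc $D$ of the essential point $(2,2,2+\sqrt d)$, with coordinates $x,y$. Modulo $p^2$, the element $h=\tau^{p(p^2-1)}$ is trivial on discs with $x\not\equiv\pm2$. On $D$ it is a nonzero translation fixing $x$, because $A_x^p\equiv1+p(A_x-1)$ there. By Claim 1, choose $g\in N_p$ with $x\not\equiv\pm2$ on $g^{-1}D$. Then $hgh^{-1}g^{-1}\in N_p$ induces the same translation as $h$. The same argument with $\tau_y$ gives an independent translation.

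$\bullet$ The other cases. Lemma \ref{affine} gives $\pi(H)=\mathcal A$. Write $n=p^an'$ with $p\nmid n'$. Let $N'$ be the intersection of $\Gamma(n')$ with those $K_q$ in the definition of $N_p$ which are not of type (2). The group $\Gamma/N'$ has no composition factor $\PSL_2(\F_p)$, whereas every nontrivial quotient of $\mathcal A$ has one. So $\pi(H\cap N')=\mathcal A$.

The group $\mathcal A$ is not a section of $\SL_2(\Z/p^a)$. Indeed, for $a\geq1$ the two orders have the same $2$-part, so $-1$ would map to a nontrivial central element of $\mathcal A$, and there is none. Hence $\pi(H\cap N'\cap\Gamma(n))$ is a nontrivial normal subgroup of $\mathcal A$, and so it contains the translations. By (2), $H\cap N_p$ is normal of index prime to $p$ in $H\cap N'\cap\Gamma(n)$. Its image therefore contains the translations too.

\medskip
Now let $Q$ satisfy (a) and (b). Start from a point of $\Gamma P$ congruent to $Q$ modulo $r$ and modulo $q^k$ for all $q\in\Sigma(P)$. Run through any finite number of primes $p\notin\Sigma(P)$ in increasing order. By the claims, an element of $N_p$ achieves congruence with $Q$ modulo $p^k$, and it preserves the earlier congruences.
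\end{proof}

At the primes of $\Sigma(P)$ a rough bound is enough. Put $e_p=p^2(p^2-1)$, so that $A_x^{e_p}\equiv1\bmod p^2$. Suppose that $P=(x,y,z)$ satisfies
\begin{equation}\label{generic}|x|>2,\qquad|y|>2,\qquad2z\ne xy.\end{equation}
Then $\Sigma(P)$ is finite, because the exceptional primes $p>p_0$ divide $\Pi(x)\Pi(y)$. Let $b_p(P)$ be the least $b$ such that none of $2z-xy$, $A_x^{e_p}-1$, $A_y^{e_p}-1$ vanishes modulo $p^b$.

\begin{lem}\label{open}
Let $m\neq0,4$ and let $P\in\U_m(\Z)$ satisfy \eqref{generic}. For any finite set $\Sigma$ of primes and any $n\geq1$, the closure of $\Gamma(n)P$ in $\prod_{p\in\Sigma}\U_m(\Z_p)$ has volume at least $\prod_{p\in\Sigma}p^{-B(b_p(P)+v_p(n))}$.
\end{lem}

\begin{proof}
Put $L=n\prod_{p\in\Sigma}e_p$. The map $(s,t)\mapsto\tau_y^{Lt}\tau_x^{Ls}P$ extends continuously to $\Z_p^2$ for $p\in\Sigma$. By the Chinese remainder theorem, the closure contains the product of the images.

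Fix $p$ and put $b=b_p(P)$, $l=v_p(L)\ge2$. The logarithm of $A_x^L$ has trace zero and commutes with $A_x$. So it equals $\ell(2A_x-x)$, and $v_p(\ell)\le b+l$. We may thus apply $\exp(\sigma(2A_x-x))$ to $(y,z)$ for any $\sigma\in p^{b+l}\Z_p$. This replaces $y$ by $y+\sigma(2z-xy)+\cdots$, which covers $y+p^{2b+l}\Z_p$ by Hensel's lemma. The new points are congruent to $P$ modulo $p^b$, so the same argument applies to them with $\tau_y$. The projection of the image to the $(x,y)$-plane therefore has area at least $p^{-4b-2l}$. We conclude by \eqref{sigma} and the bound $\prod_{p\in\Sigma}p^{v_p(L)}\le\prod_{p\in\Sigma}p^{v_p(n)+4}$.
\end{proof}

\begin{cor}\label{cantor}
Let $m\ne4$ be admissible and let $S$ be finite. The closure of $\U_m(\Z)$ in $\prod_{p\notin S}\U_m(\Z_p)$ has empty interior. If $m\neq0$ and $\U_m(\Z)$ is Zariski dense, then $\Delta_S(m)>0$.
\end{cor}

\begin{proof}
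By reduction theory (\cite[\S\S2--3]{GS}, \cite[Proposition 6.1]{CTWX}), every orbit meets a fixed finite set or contains a point with $x=2$. A point with $x=2$ is not axial modulo any $p\nmid2d$. So for large $p$, the only integral points which are axial modulo $p$ are the axial ones, and there are at most six of them. If $m$ is a square modulo $p$, the $\Z_p$-points which are axial modulo $p$ form an infinite open set. Thus density fails in infinitely many factors, which proves the first assertion. For the second, choose $P$ satisfying \eqref{generic} and apply Theorem \ref{closure} and Lemma \ref{open}. The essential points have volume $1-O(p^{-2})$ for large $p$.
\end{proof}

\section{Integral points on almost all surfaces}

From now on $M\to\infty$ and $M\le|m|\le2M$. ``Almost all'' means all but $o(M)$. Put
$$\nu=\log\log M,\qquad W=\prod_{\ell\le\nu}\ell,\qquad\mathcal P=\{p:\log\nu<p\le M^{1/\nu}\},$$
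where $\ell$ and $p$ are primes. For each $p$, choose $\epsilon_p=\pm1$ so that $a_p:=\gcd(p-\epsilon_p,W)$ is as small as possible.

\subsection{The prime factors of $d$}

\begin{lem}\label{anatomy}
The following hold for almost all $m$.

(i) We have $\omega(d)\sim\nu$, no $p>\log\nu$ has $p^2\mid md$, and $\prod_{p\mid d,\,p\in\mathcal P}p=M^{o(1)}$.

(ii) Uniformly for integers $s\ge0$,
$$\min_{\#S\le s}\ \sum_{p\mid d,\ p\notin S}2\log a_p=(c(s/\nu)+o(1))\,\nu\log\nu.$$

(iii) Each of the following sums is $o(\nu\log\nu)$:
$$E_1=\sum_{\substack{p\mid d\\p\notin\mathcal P}}\log\gcd(p^2-1,W),\quad E_2=\sum_{p\mid d}\sum_{\substack{\ell^k\mid p^2-1\\k\ge2}}\log\ell,\quad E_3=\sum_{\substack{p,p'\mid d\\p\ne p'}}\ \sum_{\substack{\ell\mid(p^2-1,\,p'^2-1)\\\ell>\nu}}\log\ell.$$
\end{lem}

\begin{proof}
Part (i) is standard; the logarithm of the product has mean $O(\log M/\nu)$.

The Brun-Titchmarsh inequality gives $\sum_{p\le3M,\ p\equiv\pm1\,(q)}1/p\ll\nu/\varphi(q)$. So $E_2$ has mean $O(\nu)$, and $E_3$ has mean $\ll\sum_{\ell>\nu}\nu^2\ell^{-2}\log\ell\ll\nu$. It also shows that
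\begin{equation}\label{second}
\sum_{p\mid d}\log^2\gcd(p\pm1,W)\quad\text{has mean}\quad O(\nu\log^2\nu).
\end{equation}
The number of $p\mid d$ outside $\mathcal P$ has mean $O(\log\nu)$. By Cauchy's inequality $E_1$ has mean $O(\nu)$. This proves (iii).

For a uniformly random unit $a$ modulo $W$, the pair $\log\gcd(a\pm1,W)/\log\nu$ has Laplace transform
$$(1+o(1))\prod_{2<\ell\le\nu}\Big(1+\frac{\ell^{-t_1/\log\nu}+\ell^{-t_2/\log\nu}-2}{\ell-1}\Big)\longrightarrow\prod_{i=1,2}\exp\int_0^1\frac{e^{-t_iv}-1}v\,dv.$$
Each factor on the right is the Laplace transform of $e^{-\gamma}\rho$ \cite[Chapter III.5]{Te}. So for $u>0$, the condition $a_p>\nu^u$ holds on a proportion $\Psi(u)^2+o(1)$ of the reduced classes modulo $W$. Since $W\le(\log M)^2$, the Siegel-Walfisz theorem applies to $p>\exp((\log M)^\varepsilon)$. The smaller primes have reciprocal sum $\varepsilon\nu+O(1)$. Hence the primes $p\le3M$ with $a_p>\nu^u$ have reciprocal sum $(\Psi(u)^2+o(1))\nu$.

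Let $N(u)$ be the number of such primes dividing $d$. By the Tur\'an-Kubilius inequality, $N(u)/\nu\to\Psi(u)^2$ in mean for each $u>0$. By \eqref{second}, $N(u)/\nu$ has mean $O(1/(1+u^2))$. So $\int_0^\infty|N(u)/\nu-\Psi(u)^2|\,du=o(1)$ for almost all $m$. The minimum in (ii) equals $2\log\nu\int_0^\infty\max(N(u)-s,0)\,du$, and (ii) follows.
\end{proof}

\subsection{Points with prescribed tori}

By Proposition \ref{cayley}, an orbit is largest when $n_p=p-\epsilon_p$ for the primes $p\mid d$. We show that this can be arranged. Fix a small absolute constant $\kappa>0$ and put $X=M^\kappa$, $C=X^\kappa$, $K=C^\kappa$. Let $\mathcal B$ be the set of integral triples satisfying \eqref{generic} and
$$X\le|x|\le X^2,\qquad0<y,z\le4\sqrt{M/|x|}.$$
A residue class modulo $q\le X$ contains $O(q^{-3}M\log M)$ points of $\mathcal B$.

\begin{prop}\label{exist}
For almost all admissible $m$, there is a point of $\U_m(\Z)\cap\mathcal B$ with $\chi_p(x^2-4)=\epsilon_p$ for every $p\in\mathcal P$ dividing $d$.
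\end{prop}

\begin{proof}
Fix the sign of $m$, and let $x$ run over the integers of the opposite sign with $X\le|x|\le X^2$. Put $\Lambda=\log X$. Choose a smooth $\phi\geq0$, equal to $1$ on the range of $m/M$, and supported on the part of $\frac12\le|t|\le3$ with the sign of $m$. Choose a smooth $\psi\geq0$ supported in $[1,2]$ with integral $1$. For $z>0$ put
$$\Phi_x(y,z)=\phi(F/M)\,\psi(y/z)\,\frac{2|y^2+z^2-xyz|}{|x|z^2},$$
and put $\Phi_x=0$ otherwise. This bounded weight is smooth at the scale $\sqrt{M/|x|}$, and the integral points of its support lie in $\mathcal B$. Passing to the variables $F$ and $y/z$ gives, for continuous $f$,
\begin{equation}\label{push}
\iint\Phi_x\,f(F)\,dy\,dz=\frac1{|x|}\int\phi(t/M)f(t)\,dt.
\end{equation}

Let $\eta_p(x)=1$ if $\chi_p(x^2-4)=\epsilon_p$, and $\eta_p(x)=-1$ otherwise. Let $k$ run over the squarefree integers $k\le K$ composed of primes of $\mathcal P$, and put $\eta_k=\prod_{p\mid k}\eta_p$. Define
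$$\Theta(x,m)=\sum_{k\mid m-4}\eta_k(x),\qquad R(m)=\sum_{F(x,y,z)=m}\Phi_x(y,z)\,\Theta(x,m).$$
By Lemma \ref{anatomy}(i), $\Theta(x,m)=\prod_{p\mid d,\,p\in\mathcal P}(1+\eta_p(x))$ for almost all $m$. It is enough to show that $R(m)\ne0$ for almost all admissible $m$.

\medskip
\emph{Local densities.} By \eqref{sigma} and $\int\sigma_p=1$, the product $\mathfrak S=\prod\sigma_p$ converges in $L^2(\widehat\Z)$. Moreover $\sum(\sigma_p-1)$ and $\sum(\sigma_p-1)^2$ converge almost everywhere. So $\mathfrak S>0$ almost everywhere on the admissible classes.

Let $\beta_p$ be the density of the image under $F$ of $\eta_p(x)1_{p\mid F-4}$ times Haar measure. The sum of $\eta_p(x)$ over $\U_4(\F_p)$ is $O(p)$. So, as in \S2, $\beta_p=O(1/p)$, and $\beta_p$ is supported on $4+p\Z_p$. Thus $\|\beta_p\|_2\ll p^{-3/2}$. The image of $\Theta(x,F)$ times Haar measure has density
$$\mathfrak S^*=\sum_k\prod_{p\mid k}\beta_p\prod_{p\nmid k}\sigma_p,\qquad\text{and}\qquad\|\mathfrak S^*-\mathfrak S\|_2=o(1).$$

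\medskip
\emph{First moment.} Put $M'=M\int\phi^2$, and let $f$ be a fixed real periodic function on $\Z$. Split the variables into residue classes. Apply Poisson summation in $y,z$, then \eqref{push}, and then $\sum_{x\equiv a\,(q)}|x|^{-1}=\Lambda/q+O(1/X)$. This gives
\begin{equation}\label{m1}
\sum_{m\in\Z}R(m)\phi(m/M)f(m)=(\langle\mathfrak S,f\rangle+o(1))\Lambda M'.
\end{equation}

\medskip
\emph{Second moment.} We claim that
\begin{equation}\label{m2}
\sum_{m\in\Z}R(m)^2\le(\|\mathfrak S\|_2^2+o(1))\Lambda^2M'.
\end{equation}
The left side is a sum over pairs of points with the same value of $F$.

$\bullet$ Equal points contribute $\ll\sum\Phi_x\Theta^2$. Expand the square as a sum over $k,k'$ and argue as for \eqref{m1}. The local factor is $1/p+O(p^{-3})$ at a prime dividing both $k$ and $k'$, and $O(p^{-2})$ at a prime dividing only one. The total is $\ll\Lambda M\log(M^{1/\nu})=o(\Lambda^2M)$.

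$\bullet$ For distinct points with the same $x$, put $u=y+z$ and $v=y-z\geq0$. Then
$$(x-2)(u^2-u'^2)=(x+2)(v^2-v'^2)\ne0.$$
There are $O(M/x^2)$ possible values of $u^2-u'^2$, each arising from $O(M^\varepsilon)$ pairs. The total is $O(K^2M^{1+\varepsilon}/X)=o(M)$.

$\bullet$ For $x\ne x'$ we apply Lemma \ref{circle} to each $k,k'$. We have
$$\sum_{|x|<|x'|}\frac{\gcd(x^2-4,x'^2-4)^{1/2}}{|xx'|}\ll M^\varepsilon\sum_x\frac1{|x|}\sum_{g\mid x^2-4}g^{1/2}\Big(\frac\Lambda g+\frac1{|x|}\Big)\ll M^{2\varepsilon}.$$
So the errors total $O(K^6C^{-1/4}M^{1+3\varepsilon}+X^BM^{7/8})$, which is $o(M)$ for small $\kappa$. Add to the main terms the nonnegative ones with $x=x'$. We obtain
$$M'\sum_{c\le C}\ \sum_{a\in(\Z/c)^\times}\Big|\sum_{x,k}\frac{\eta_k(x)g_{x,k}(a/c)}{|x|}\Big|^2.$$
The inner sum equals $\Lambda\int_{\widehat\Z}\mathfrak S^*(t)e(at/c)\,dt+O(CK^2/X)$. Bessel's inequality now gives \eqref{m2}.

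\medskip
Combining \eqref{m1} and \eqref{m2}, we find
$$\sum_m\big(R(m)/\Lambda-\phi(m/M)f(m)\big)^2\le(\|\mathfrak S-f\|_2^2+o(1))M'.$$
Choose $f$ with $\|\mathfrak S-f\|_2\le\varepsilon^2$. Then $O(\varepsilon^2M)$ integers in our range have $R(m)=0$ and $f(m)\ge\varepsilon$. The admissible $m$ with $f(m)<\varepsilon$ have density at most $\varepsilon^2$ plus the measure of the admissible part of $\{\mathfrak S<2\varepsilon\}$. This tends to $0$ with $\varepsilon$.
\end{proof}

\subsection{Points with small orbits are rare}

\begin{lem}\label{rare}
For almost all $m$, every $P\in\U_m(\Z)\cap\mathcal B$ satisfies
$$\prod_{p\in\Sigma(P)}p^{b_p(P)}\le(\log M)^B,\qquad\prod_{v_p(d)=1,\ 5\le p\le X^{1/2}}j_p\le(\log M)^B.$$
\end{lem}

\begin{proof}
We may discard $o(M)$ points of $\mathcal B$, and we may assume Lemma \ref{anatomy}(i).

Suppose $P$ is exceptional modulo some $p>X^{1/2}$. Either $p$ divides $y$ and $z$, or $p$ is one of the $O(1)$ such factors of $\Pi(x)$ and divides $\Pi(y)\Pi(z)$. This concerns $O(X^{-1/2}M\log M)$ points. For the other points, if the product of the exceptional primes $p>p_0$ exceeds $(\log M)^3$, it has a divisor $t$ with $(\log M)^3<t\le X$. Exceptional triples have density at most $B^{\omega(t)}t^{-2}$ modulo $t$. Summing over $t$, this concerns $O(M/\log M)$ points. We may therefore assume that the primes of $\Sigma(P)$ are at most $(\log M)^3$, with product at most $(\log M)^4$.

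The upper right entry of $A_x^{e_p}$ is a monic polynomial $f(x)$ of degree less than $p^4$. At each root $\theta$ we have $f'(\theta)=\pm2e_p/(\theta^2-4)$. If $p^b\mid f(x)$, then $x$ is within $p^{3-b}$ of the nearest root. So the condition $b_p(P)>b$ has density at most $3p^{7-b}$ modulo $p^b$, which is at most $p^{-b/2}$ for $b\ge20$. Consider $\prod p^{b_p-1}$ over the $p\in\Sigma(P)$ with $b_p>20$. If it exceeds $(\log M)^{10}$, it has a divisor $t$ between $(\log M)^{10}$ and $(\log M)^{70}$ with all exponents at least $20$. The sum of $t^{-1/2}$ over such $t$ is $O((\log M)^{-4})$. This proves the first bound.

There are $O(p^2/j^2)$ smooth points of $\U_4(\F_p)$ with $j_p=j$. Setting $j_p=1$ at singular points, the sum of $j_p^{1/2}$ over $\U_4(\F_p)$ is therefore $O(p^2)$. With $t$ squarefree and prime to $6$, we get
$$\sum_{P\in\mathcal B}\ \sum_{t\le X,\ t\mid F(P)-4}\ \prod_{p\mid t}j_p^{1/2}\ll M\log M\sum_{t\le X}\frac{B^{\omega(t)}}t\ll M(\log M)^B.$$
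So for all but $o(M)$ points, $\prod_{p\mid t}j_p\le(\log M)^B$ for every such $t$. The product of the primes in the second bound splits into $O(1/\kappa)$ factors $t\le X$.
\end{proof}

\section{Strong approximation fails in measure}

\begin{thm}\label{formula}
For almost all admissible $m$ we have, uniformly for all finite sets $S$ of primes,
$$\log\Delta_S(m)\le-2\sum_{p\mid d,\ p\notin S}\log a_p+o(\nu\log\nu).$$
Equality holds if $S$ contains every $p\mid d$ with $p>X^{1/2}$.
\end{thm}

\begin{proof}
Assume that $m$ satisfies Lemma \ref{anatomy}. By \cite[Theorem 1.1 and consequence (d)]{GS}, outside a set of $m$ of density zero the sum of $\#(\U_m(\Z)/\Gamma)$ over our range is $O(M\log^2M)$. So for almost all $m$ there are at most $(\log M)^3=e^{3\nu}$ orbits. Apply the upper bound of Proposition \ref{cayley} to each, with $r$ the product of the $p\mid d$ with $p\notin S$ and $p>\log\nu$. Since $W=e^{O(\nu)}$ and $\gcd(n_p,W)\ge a_p$, the inequality follows.

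For the lower bound, take $P$ as in Proposition \ref{exist}, satisfying Lemma \ref{rare}. Let $r$ be the product of the $p\mid d$ outside $S\cup\Sigma(P)$, and let $n=\lcm_{p\mid r}(p^2-1)$. The group $\Gamma(n)$ acts trivially modulo $r$, and $\Gamma$ preserves volumes. Theorem \ref{closure} therefore gives
$$\Delta_S(m)\ge\Delta(P,r)\cdot\Delta'\cdot\Delta''.$$
Here $\Delta'$ is the volume of the closure of $\Gamma(n)P$ at the primes of $\Sigma(P)\setminus S$, and $\Delta''$ is the volume of the essential points at the primes $p\nmid d$ outside $S\cup\Sigma(P)$.

The factors of $\Delta''$ are at least $1/2$, and are $1-O(p^{-2})$ for $p>\log\nu$. So $\Delta''\gg1/\nu$. Next, $\prod_{p\in\Sigma(P)}p^{v_p(n)}\le e^{E_2}\prod_{p\in\Sigma(P)}p$, so Lemmas \ref{open} and \ref{rare} give $-\log\Delta'\ll\nu+E_2$. Finally,
$$\log\frac{\prod_{p\mid r}n_p}{\lcm_{p\mid r}n_p}=\sum_{\ell^k}\max\big(\#\{p\mid r:\ell^k\mid n_p\}-1,0\big)\log\ell\le\sum_{p\mid r}\log a_p+E_1+E_2+E_3,$$
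because $\gcd(n_p,W)=a_p$ for $p\in\mathcal P$. As $\prod_{p\mid r}j_p=e^{O(\nu)}$, the lower bound of Proposition \ref{cayley} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\delta=\kappa/3$ and note that $\mathcal L(m)\sim\nu\log\nu$. The integer $d$ has $O(1)$ prime factors above $|m|^\delta$, and the function $c$ is continuous. So (i), (ii) and the formula in (iii) follow from Theorem \ref{formula} and Lemma \ref{anatomy}(ii).

Let $\alpha>1$ and take $P$ as above. The product of the primes of $\Sigma(P)$ is $e^{O(\nu)}$, so there are $o(\nu)$ of them. Let $S$ consist of these, the prime factors of $d$, and the primes up to $\log\nu$. Then $\#S\sim\nu$, and Theorem \ref{closure} gives $\Delta_S(m)\ge\prod_{p>\log\nu}(1-O(p^{-2}))=1-o(1)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{BM}]
If none of $m,d,md,-d$ is a square, the Brauer group modulo constants is generated by $(x-2,d)$, $(y-2,d)$ and $(z-2,d)$ \cite[Theorem 3.4 and Corollary 4.10]{CTWX}. For almost all $m$ there is a prime $p>\log\nu$, not in $S$, with $v_p(d)=1$. In the notation of \S2, let $\chi$ be the quadratic character of $T_p$. Outside a set of volume $O(1/p)$, the three Hilbert symbols at $p$ are $\epsilon\chi(\lambda)$, $\epsilon\chi(\mu)$ and $\epsilon\chi(\lambda\mu)$. So each triple of signs occurs with volume $1/8+O(1/p)$. The image of the Brauer-Manin set thus has volume between $1/8+o(1)$ and $1$, and Theorem \ref{main} applies. Part (ii) of that theorem covers almost all $m=4+36t$ for which $t$ has no prime factor above $|t|^\delta$. These $m$ have positive density, by Dickman's theorem.
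\end{proof}

\begin{rem}\label{gap}
To remove the condition in Theorem \ref{main}(ii), it would suffice to show that $j_p\le\exp(o(\mathcal L(m)))$ at the boundedly many $p\mid d$ with $p>|m|^\delta$, for one of the points given by Proposition \ref{exist}. This resembles Artin's primitive root problem. Lemma \ref{rare} does not reach it, because $\mathcal B$ is not equidistributed to such large moduli. The upper bounds are unaffected, and they do not use \S3, \S4 or Proposition \ref{exist}.
\end{rem}

\section{Appendix: a quadratic equation in four variables}

We keep the notation of the proof of Proposition \ref{exist}. For $\theta\in\mathbb Q/\Z$ put
$$g_{x,k}(\theta)=\int_{\widehat\Z^2}1_{k\mid F-4}\,e(\theta F(x,y,z))\,dy\,dz.$$
The next lemma is an application of Kloosterman's method \cite[Chapter 20]{IK}. We give the proof because we need uniformity in $x,x',k,k'$.

\begin{lem}\label{circle}
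Let $x\neq x'$, $D=x^2-4$ and $D'=x'^2-4$. Let $\mathcal N$ be the sum of $\Phi_x(y,z)\Phi_{x'}(y',z')$ over the integral solutions of $F(x,y,z)=F(x',y',z')$ whose common value is congruent to $4$ modulo $k$ and $k'$. Put $A(c)=\sum_{a\in(\Z/c)^\times}g_{x,k}(a/c)\overline{g_{x',k'}(a/c)}$. Then
$$\mathcal N=\frac{M'}{|xx'|}\Big(\sum_{c\le C}A(c)+O\big(M^\varepsilon K^4C^{-1/4}\gcd(D,D')^{1/2}\big)\Big)+O(X^BM^{7/8}),$$
with $B$ independent of $\kappa$.
\end{lem}

\begin{proof}
For $\mathbf v=(y,z,y',z')$ put $f(\mathbf v)=F(x,y,z)-F(x',y',z')$. This is a quadratic form with Hessian determinant $DD'$, plus the constant $h=x^2-x'^2\ne0$. Let $\iota(\mathbf v)$ be the indicator of the conditions $k\mid F(x,y,z)-4$ and $k'\mid F(x',y',z')-4$. Then $\mathcal N=\int_0^1E(\theta)\,d\theta$, where $E(\theta)=\sum_{\mathbf v}\iota\,\Phi_x\Phi_{x'}e(\theta f)$.

Use the Farey dissection of order $Q=\lfloor M^{1/2}\rfloor$, and write $\theta=a/c+\beta$ with $|\beta|\le1/(cQ)$. For given $c$ and $\beta$, the inverses of the numerators $a$ which occur are the units in an interval modulo $c$. All units occur if $|\beta|\le1/(2cQ)$. Poisson summation modulo $q=ckk'$ gives
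$$E(a/c+\beta)=\sum_{\mathbf n\in\Z^4}G(a/c,\mathbf n)\,I(\beta,\mathbf n/q).$$
Here $G$ is the mean of $\iota\,e(af/c+\mathbf n\cdot\mathbf v/q)$ modulo $q$, and $I(\beta,\mathbf t)=\int\Phi_x\Phi_{x'}e(\beta f-\mathbf t\cdot\mathbf v)\,d\mathbf v$.

Write $c=c_1c_2$, where $c_2$ is the largest divisor prime to $2kk'hDD'$. Then $G$ is the product of a factor modulo $c_1kk'$ and a factor modulo $c_2$. Fix $(y,z)$ modulo $k$ and $(y',z')$ modulo $k'$, and apply Weyl differencing. This bounds the first factor by
$$O\big(K^4c_1^{-2}\gcd(c_1,D)^{1/2}\gcd(c_1,D')^{1/2}\big).$$
Evaluation of the Gauss sums shows that the second factor is $\pm c_2^{-2}e((h'a+n'\bar a)/c_2)$. The sign, $h'$ and $n'$ do not depend on $a$, the integer $h'$ is prime to $c_2$, and $n'=0$ if $\mathbf n=0$.

Summing over all $a$ with $\mathbf n=0$ gives $A(c)\ll K^4\gcd(D,D')^{1/2}c_1^{-1/2}c_2^{-2}$. Since $\sum_{c_1}c_1^{-\varepsilon}\ll M^\varepsilon$, we get for $Z\geq1$
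\begin{equation}\label{tail}
\sum_{c>Z}|A(c)|\ll M^\varepsilon K^4\gcd(D,D')^{1/2}Z^{-1/4}.
\end{equation}
For any $\mathbf n$, completion and Weil's bound for Kloosterman sums show that the sum of $G(a/c,\mathbf n)$ over $\bar a$ in an interval is $O(X^Bc_1^{-1}c_2^{-3/2})$.

Stationary phase gives $I(\beta,\mathbf t)\ll M^2(1+M|\beta|)^{-2}$. Integration by parts shows that the terms with $|\mathbf t|>X^B(1+M|\beta|)/Q$ are negligible. So only $O(X^B)$ vectors $\mathbf n$ matter, and the nonzero ones matter only when $1+M|\beta|\ge Q/(cX^B)$. This inequality also holds when $|\beta|>1/(2cQ)$. The whole of this range contributes
$$\ll X^B\sum_{c\le Q}c_1^{-1}c_2^{-3/2}\,\frac{Mc}Q\ll X^BM^{3/4}.$$
Up to this error, $\mathcal N=\sum_{c\le Q}A(c)\int_{\mathbb R}I(\beta,0)\,d\beta$. By \eqref{push} and Plancherel's formula, the integral is $M'/|xx'|$. The lemma now follows from \eqref{tail}.
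\end{proof}

\end{document}
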